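\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\def\leq{\leqslant}
\def\geq{\geqslant}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Complexity of injective piecewise contractions of the interval:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Catsigeras, Guiraud and Meyroneinc: for a piecewise
contracting interval map with $N$ pieces and the separation property, every itinerary has an
eventually affine complexity of slope at most $N-1$, and for some such map every itinerary has
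complexity $(N-1)n+1$. The first assertion follows from one bijection, which does not use the
contraction. For the second, we reduce the lift of a contracted rotation modulo $N-1$ instead of
modulo $1$. The only outside result needed is that the orbits of an irrational rotation are dense.
\end{abstract}

\section{Introduction}

Let $N\geq 2$ and $c_0<c_1<\dots<c_N$. The set $\Delta:=\{c_1,\dots,c_{N-1}\}$ cuts the interval
$X:=[c_0,c_N]$ into the \emph{pieces}
\[
X_1=[c_0,c_1),\quad X_2=(c_1,c_2),\quad\dots,\quad X_N=(c_{N-1},c_N].
\]
A \emph{piecewise contracting interval map} is a map $f:X\to X$ which is discontinuous at the
points of $\Delta$ and, for some $\lambda\in(0,1)$, is $\lambda$-Lipschitz on each piece. A typical
injective map of this kind is asymptotically periodic \cite{NPR14}. This paper is about how
complicated the remaining ones can be.

For $x\in X$ we write $x_t:=f^t(x)$, and we let $\widetilde X$ be the set of the points $x$ such
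that $x_t\notin\Delta$ for all $t\geq0$. The \emph{itinerary} of $x\in\widetilde X$ is the sequence
$\theta$ given by $x_t\in X_{\theta_t}$. Its \emph{complexity} counts its words of each length:
\[
p(\theta,n):=\#L_n(\theta),\qquad L_n(\theta):=\{\theta_t\dots\theta_{t+n-1}: t\geq 0\}.
\]
We allow the empty word, so that $p(\theta,0)=1$.

\begin{definition}[Separation]
Let $f_i$ be the continuous extension of $f|_{X_i}$ to $\overline{X_i}$. The map $f$ has the
\emph{separation property} if $f_1,\dots,f_N$ are injective and have pairwise disjoint images.
\end{definition}

Our purpose is to give a simple proof of the main theorem of \cite{CGM}.

\begin{theorem}[Catsigeras, Guiraud and Meyroneinc]\label{MAIN}
Let $N\geq2$.

1) If a piecewise contracting interval map with $N$ pieces has the separation property, then for
each of its itineraries $\theta$ there are integers $0\leq\alpha\leq N-1$, $\beta\geq1$ and
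$m_0\geq1$ such that
\[
p(\theta,n)=\alpha n+\beta\qquad\forall\,n\geq m_0.
\]
Moreover, $\alpha=N-1$ implies $\beta=1$.

2) Among these maps there is a piecewise affine one all of whose itineraries $\theta$ satisfy
\begin{equation}\label{FULL}
p(\theta,n)=(N-1)n+1\qquad\forall\,n\geq1.
\end{equation}
\end{theorem}

In \cite{CGM}, part 1) is obtained by comparing $p(\theta,n+1)-p(\theta,n)$ with a number of
discontinuities; the two agree once the contraction has made certain intervals, the atoms, small
enough. Most of that paper is devoted to part 2), which is proved by induction on $N$. Each step
blows up a carefully chosen orbit and carries six properties over to the new map.

Pires \cite{P19} gave a second approach, for injective maps. He relates their itineraries to those
of interval exchanges by constructing a non-atomic invariant measure. He obtains examples satisfying
\eqref{FULL} by blowing up a dense orbit of an interval exchange, and then using Keane's minimality
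theorem \cite{K75} and the known complexity of interval exchanges. Ferenczi, Hubert and Zamboni
\cite[Section 1.2]{FHZ} reach the conclusion of part 1) for two-sided extendable languages with an
order condition. They show that the increments of the complexity do not increase, by excluding
strong bispecial words and applying a formula of Cassaigne \cite{Ca97}. Explicit maps satisfying
\eqref{FULL} are classical for $N=2$, where they are contracted rotations \cite{B93,C99,LN18}. For
$N=3$ they come out of the study of a parametric family by Guiraud, Hern\'andez, Meyroneinc and
Nogueira \cite{GHMN}.

Our proof of part 1) keeps the idea of \cite{CGM} of charging new words to discontinuities. We
change the rule of charging so that it becomes a bijection at every length, starting from $n=0$.
Small atoms, invariant measures and bispecial words are then unnecessary. The bijection also shows
that $\alpha=N-1$ already implies \eqref{FULL}, so part 2) requires only a rough lower bound on the
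complexity.

For part 2), the observation is that the classical example with two pieces already contains an
example for every $N$. Its lift to $\R$ jumps at each integer. Reduced modulo $N-1$, the same lift
gives a map with $N$ pieces, and this map satisfies \eqref{FULL}. No induction on $N$ and no theory
of interval exchanges is involved. We reprove the one fact about contracted rotations that we need,
so the argument relies only on the density of the forward orbits of an irrational rotation.

Parts 1) and 2) are proved in Subsection \ref{EXACT} and in Subsections \ref{LIFT}--\ref{COUNT},
respectively. Subsections \ref{SLOPE} and \ref{ATTR} are not needed for Theorem \ref{MAIN}. They
recover two complements given in \cite{CGM}: the dynamical meaning of $\alpha$, and the minimal
Cantor attractor of the examples.

\section{Complexity of an arbitrary itinerary}

Throughout this section we fix $x\in\widetilde X$, with itinerary $\theta$, and we abbreviate
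$L_n:=L_n(\theta)$.

\subsection{An exact formula for the increments}\label{EXACT}

Here we assume only that $f$ is continuous on each piece and injective on $X\setminus\Delta$. This
holds for the maps of Theorem \ref{MAIN}. To each word $w$ on $\{1,\dots,N\}$ we associate a set
$I_w\subset X$ by
\[
I_{\text{empty word}}:=X,\qquad I_{wi}:=f(I_w\cap X_i).
\]
The closures of the non-empty sets $I_w$ are the atoms of \cite{CGM}.

\begin{lemma}\label{INT}
For each $n\geq0$, the sets $I_w$ with $w$ of length $n$ are pairwise disjoint intervals (possibly
empty), and $x_{t+n}\in I_{\theta_t\dots\theta_{t+n-1}}$ for all $t\geq0$.
\end{lemma}

\begin{proof}
This is trivial for $n=0$. If it holds for $n$, the sets $I_w\cap X_i$ are pairwise disjoint
intervals. Their images are intervals by continuity, and are disjoint by injectivity. Applying $f$
to $x_{t+n}\in I_{\theta_t\dots\theta_{t+n-1}}\cap X_{\theta_{t+n}}$ gives the last assertion for
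$n+1$.
\end{proof}

For $n\geq0$, consider the following subset of $\{1,\dots,N-1\}$:
\[
D_n:=\{i:\ \text{there are a word $w$ and a letter $j>i$ such that } wi,\,wj\in L_{n+1}\}.
\]

\begin{proposition}\label{INC}
For all $n\geq0$ we have $D_{n+1}\subset D_n$ and
\[
p(\theta,n+1)-p(\theta,n)=\#D_n.
\]
\end{proposition}

\begin{proof}
The inclusion follows by deleting the first letter of $w$.

Each $w\in L_n$ has at least one extension $wi\in L_{n+1}$. Remove from $L_{n+1}$, for each
$w\in L_n$, the extension whose last letter is largest. There remain $p(\theta,n+1)-p(\theta,n)$
words, and $D_n$ is the set of their last letters. So it suffices to show that a remaining word $wi$
is determined by $i$. Take $j>i$ with $wj\in L_{n+1}$. By Lemma \ref{INT}, the interval $I_w$
contains a point of the orbit lying in $X_i$ and another lying in $X_j$. Hence $c_i\in I_w$. By
disjointness, only one word $w$ of length $n$ has this property.
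\end{proof}

\begin{proof}[Proof of part 1) of Theorem \ref{MAIN}]
The finite sets $D_n$ are nested, so they are equal to one set $D\subset\{1,\dots,N-1\}$ from some
index $m_0\geq1$ on. Put $\alpha:=\#D$. Summing the increments gives
\begin{equation}\label{FORMULA}
p(\theta,n)=\alpha n+1+\sum_{k=0}^{n-1}\#(D_k\setminus D)\qquad\forall\,n\geq1.
\end{equation}
The sum is non-negative, and it is constant for $n\geq m_0$. If $\alpha=N-1$, every set
$D_k\setminus D$ is empty. In that case $\beta=1$, and \eqref{FULL} holds.
\end{proof}

\subsection{Discontinuities and the slope of the complexity}\label{SLOPE}

We say that an orbit \emph{approaches $c_i$ from both sides} if it meets $(c_i-\epsilon,c_i)$ and
$(c_i,c_i+\epsilon)$ for every $\epsilon>0$. As was found in \cite{CGM}, the slope $\alpha$ is the
number of such discontinuities.

\begin{proposition}\label{BOTH}
Let $f$ be piecewise contracting with the separation property. Then $i\in D$ if and only if the
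orbit of $x$ approaches $c_i$ from both sides.
\end{proposition}

\begin{proof}
Let $i\in D$. We have just seen that for every $n$ there is a word $w$ of length $n$ such that $I_w$
contains a point of the orbit on each side of $c_i$. Since $\diam I_w\leq\lambda^n\diam X$, the
orbit approaches $c_i$ from both sides.

For the converse, fix $n$. Since $\overline{I_{wj}}\subset f_j(\overline{I_w}\cap\overline{X_j})$,
the separation property shows by induction that the compact sets $\overline{I_w}$, with $w$ of
length $n$, are pairwise disjoint. A small neighbourhood of $c_i$ therefore meets at most one of
them, and contains none of $x_0,\dots,x_{n-1}$. By Lemma \ref{INT}, all the visits of the orbit to
this neighbourhood are preceded in $\theta$ by the same word $w$ of length $n$. Some of these visits
are in $X_i$ and some are in $X_{i+1}$, so $i\in D_n$.
\end{proof}

\section{Explicit maps of full complexity}

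Fix an irrational number $\rho\in(0,1)$, and define
\[
a:=\sum_{k\geq1}\frac{\lceil k\rho\rceil}{2^{k+1}},
\qquad F(y):=\frac{y+\fl{y}}{2}+a\quad(y\in\R).
\]
The map $F$ is strictly increasing. We have $1\leq\lceil k\rho\rceil\leq k$, with both inequalities
strict for large $k$, and hence $\frac12<a<1$.

Given $N\geq2$, put $M:=N-1$ and $c:=M+1-2a$. Then $M-1<c<M$ and $F(c)=M$. On $X:=[0,M]$ we define
\begin{equation}\label{MAP}
f(x):=\begin{cases}F(x)&\text{if } 0\leq x<c,\\[2pt] (x-c)/2&\text{if } c\leq x\leq M.\end{cases}
\end{equation}
On $[c,M)$ we have $f=F-M$. Thus $f$ is $F$ modulo $M$, extended by continuity to the right endpoint
of $X$. Its $N$ pieces are given by
\[
(c_0,c_1,\dots,c_N):=(0,1,\dots,M-1,c,M).
\]

The following statement contains part 2) of Theorem \ref{MAIN}.

\begin{theorem}\label{EXAMPLE}
The map \eqref{MAP} is a piecewise affine contracting map with $N$ pieces and the separation
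property. The set $X\setminus\widetilde X$ is countable, and every itinerary satisfies \eqref{FULL}.
\end{theorem}

We first relate $F$ to the translation by $\rho$. We then use this relation to find $Mn$ different
words of length $n$ in any itinerary of $f$.

\subsection{The lift of the contracted rotation}\label{LIFT}

This subsection does not involve $N$, and its content is known. The value of $a$ is the one which
gives the map $x\mapsto x/2+a \pmod 1$ the rotation number $\rho$ \cite{B93}, and the function $h$
below is that of Coutinho \cite{C99}; see \cite[Section 5.1]{LN18}.

\begin{lemma}\label{SEMI}
There is a function $\pi:\R\to\R$ such that, for all $y\in\R$,
\[
\pi(F(y))=\pi(y)+\rho,\qquad \pi(y+1)=\pi(y)+1,\qquad \fl{y}\leq\pi(y)\leq\fl{y}+1.
\]
\end{lemma}

\begin{proof}
For $s\in\R$ let
\[
h(s):=2a+\sum_{k\geq1}2^{-k}\fl{s-k\rho}.
\]
The terms are non-decreasing in $s$, and their jump points, which form the set
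$\bigcup_{k\geq1}(k\rho+\Z)$, are dense. So $h$ is strictly increasing. Also $h(s+1)=h(s)+1$, and
$h(0)=0$ by the choice of $a$. Hence $h$ fixes the integers and $\fl{h(s)}=\fl{s}$. Shifting the
index of summation, we get
\[
h(s+\rho)=2a+\tfrac12\fl{s}+\tfrac12\bigl(h(s)-2a\bigr)=F(h(s)).
\]
Put $\pi(y):=\sup\{s: h(s)\leq y\}$. The two inequalities hold because $h$ is increasing and fixes
the integers. The two equalities hold because $h(s)\leq y$ is equivalent to $h(s+\rho)\leq F(y)$,
and also to $h(s+1)\leq y+1$.
\end{proof}

\subsection{Full complexity with $N$ pieces}\label{COUNT}

\begin{proof}[Proof of Theorem \ref{EXAMPLE}]
The map $f$ is affine with slope $\frac12$ on each piece. The images of $f_1,\dots,f_N$ are, in this
order,
\[
\bigl[i-1+a,\ i-\tfrac12+a\bigr]\ \ (1\leq i<M),\qquad [M-1+a,\ M],\qquad
\bigl[0,\ a-\tfrac12\bigr].
\]
These are pairwise disjoint subsets of $X$. So $f$ is discontinuous at each point of $\Delta$ and
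has the separation property. Being right-continuous, $f$ is injective on all of $X$, so only
countably many orbits meet $\Delta$. Note also that $f(X)\subset[0,M)$.

Let $x\in\widetilde X$ have itinerary $\theta$. Put $e_t:=1$ if $\theta_t=N$, and $e_t:=0$
otherwise. For $t\geq1$ we have $x_t<M$, and therefore
\[
\fl{x_t}=\min\{\theta_t,M\}-1,\qquad x_{t+1}=F(x_t)-Me_t.
\]
By Lemma \ref{SEMI}, the numbers $s_t:=\pi(x_t)$, $t\geq1$, lie in $[0,M]$ and satisfy
\[
s_{t+1}=s_t+\rho-Me_t.
\]
Thus they form an orbit of the irrational rotation by $\rho$ on $\R/M\Z$. At most one of them is an
integer, so we can choose $T\geq1$ with $s_t\notin\Z$ for all $t\geq T$. The set $\{s_t: t\geq T\}$
is dense in $[0,M]$, and the inequalities of Lemma \ref{SEMI} give $\fl{s_t}=\fl{x_t}$ for
$t\geq T$. Consequently, for $t\geq T$ and $k\geq0$,
\[
\fl{s_t+k\rho}=\fl{x_{t+k}}+M(e_t+\dots+e_{t+k-1}).
\]
The right-hand side depends only on $\theta_t\dots\theta_{t+k}$. Hence, for $n\geq1$ and $t\geq T$,
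the word $\theta_t\dots\theta_{t+n-1}$ determines the number $\Phi(s_t)$, where
\[
\Phi(s):=\sum_{k=0}^{n-1}\fl{s+k\rho}.
\]

In $(0,M)$, the term $k=0$ of this sum has $M-1$ jump points and each other term has $M$. These
$Mn-1$ points are distinct, because $\rho$ is irrational. They cut $(0,M)$ into $Mn$ open intervals,
on which the non-decreasing step function $\Phi$ takes $Mn$ different values. Each of these
intervals contains some $s_t$ with $t\geq T$. Therefore
\[
p(\theta,n)\geq Mn\qquad\forall\,n\geq1.
\]
This forces $\alpha=M=N-1$ in \eqref{FORMULA}, which then reduces to \eqref{FULL}.
\end{proof}

The proof of Theorem \ref{MAIN} is now complete. For $N=2$ the map \eqref{MAP} is the contracted
rotation itself, and for $N=3$ it belongs, after rescaling, to the family of \cite{GHMN}.

\subsection{The attractor of the examples}\label{ATTR}

Following \cite{CGM}, the \emph{attractor} of $f$ is $\Lambda:=\bigcap_{n\geq0}\Lambda_n$, where
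$\Lambda_0:=X$ and $\Lambda_{n+1}:=\overline{f(\Lambda_n\setminus\Delta)}$. The pieces are open in
$X$ and $f$ is continuous on them, so
$I_{wi}\subset f(\overline{I_w}\cap X_i)\subset\overline{I_{wi}}$. By induction, $\Lambda_n$ is the
union of the sets $\overline{I_w}$ with $w$ of length $n$. In \cite{CGM} the structure of the
attractor is part of the induction that leads to \eqref{FULL}. Here we deduce it from \eqref{FULL}.

\begin{proposition}
For the map \eqref{MAP}, every orbit approaches every discontinuity from both sides. The attractor
$\Lambda$ is a forward invariant Cantor set, and it is the $\omega$-limit set of every point of $X$.
In particular, $\Lambda$ is minimal and contains $\Delta$.
\end{proposition}

\begin{proof}
Let $x\in X$. Since $\pi(x_{t+1})\equiv\pi(x_t)+\rho\pmod M$ for $t\geq1$, the points of the orbit
of $x$ are pairwise distinct. As $\Delta$ is finite, $x_t\in\widetilde X$ for all large $t$. The
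first assertion now follows from Theorem \ref{EXAMPLE} and Proposition \ref{BOTH}.

Let $q_n$ be the number of words $w$ of length $n$ with $I_w\neq\emptyset$. An interval $I_w$ meets
at most $1+\#(I_w\cap\Delta)$ pieces, so by disjointness $q_{n+1}\leq q_n+M$. Thus $q_n\leq Mn+1$.
By \eqref{FULL} and Lemma \ref{INT}, every orbit in $\widetilde X$ must then visit all the non-empty
intervals $I_w$. Applying this to the tails of the orbit of $x$, we see that it visits each of them
infinitely often. Their diameters are at most $2^{-n}M$, so $\Lambda\subset\omega(x)$. Conversely,
by Lemma \ref{INT} the orbit eventually stays in each closed set $\Lambda_n$. Hence
$\omega(x)=\Lambda$.

The map $f$ is continuous outside $\Delta$. At each point of $\Delta$ it is right-continuous, and
the orbit of $x$ accumulates there from the right. So $f(\omega(x))\subset\omega(x)$, that is,
$f(\Lambda)\subset\Lambda$. Any $y\in\Lambda$ belongs to $\omega(y)$, and is thus a limit of points
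$f^t(y)\in\Lambda\setminus\{y\}$. Finally, $\Lambda_n$ has Lebesgue measure at most $(Mn+1)2^{-n}M$,
so $\Lambda$ has empty interior. A non-empty compact subset of $\R$ with empty interior and no
isolated point is a Cantor set.
\end{proof}

\end{document}
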